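# When Does Monotone Comparative Statics Need a Lattice?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the ordered sets, and the payoffs on them, that can support a theory of monotone comparative statics. We ask two things of a theory: payoffs can be added, and one admissible payoff is an adjustment cost (kinked at zero, if the set is infinite). On a compact, order-connected set, optimal choices are then monotone if and only if the set is a *modular domain* and every payoff is supermodular, with a lottery standing in for any missing join. Thus upper bounds may fail to exist, but minimal upper bounds must be unique. A pseudo lattice in the sense of Che, Kim, and Kojima qualifies only if it is a lattice, and there Topkis's conditions are necessary. On qualifying domains of finite radius, we also obtain existence and comparative statics of Nash and perfect equilibria without largest or smallest strategies.

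## 1 Introduction

Monotone comparative statics (MCS) predicts the direction in which choices respond to a change in the environment. Since Topkis (1978) and Milgrom and Shannon (1994), its theorems have been stated for choice sets that are lattices. Many sets of economic interest are not lattices, among them lotteries over multidimensional outcomes, information structures, and menus with mutually exclusive options.

Che, Kim, and Kojima (2019; henceforth CKK) ask whether the assumption is needed. They extend the main theorems to **pseudo lattices**, in which any two points have minimal upper bounds and maximal lower bounds, possibly several of each. This gives a weaker sufficient condition on the domain. It leaves open which domains can carry a theory of MCS, and which payoffs such a theory can contain. We answer both questions under two requirements.

First, payoffs can be added. Models are assembled by summing over dates, states, and divisions of a firm, and supermodularity is useful largely because it survives this operation. Second, the theory admits at least one adjustment cost, that is, one way of penalizing the discrepancy between two choices or between a choice and a target. On a finite domain any cost that makes round trips costly will do. On an infinite domain we require a kink at zero.

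An example shows what can go wrong. Take CKK's pseudo lattice
$$\{(0,0),(1,0),(0,1),(2,1),(1,2),(3,3)\}\subset\mathbb R^2 .$$
An agent guesses a state in this set and loses the $\ell_1$ distance between guess and state. If she puts probability $4/7$ on $(1,0)$ and $3/7$ on $(0,1)$, her unique best guess is $(1,0)$. Now move probability $2/7$ up from $(1,0)$ to $(2,1)$. Her unique best guess becomes $(0,1)$, which is not higher.

Our main result, Theorem 1, shows that a class of payoffs containing an adjustment cost has monotone optimal choices if and only if two conditions hold. The domain must be a **modular domain**: in the metric generated by the cost, any three points have a median, and the metric is compatible with the order. Every payoff must be supermodular, where a missing join is replaced by a specific lottery. The theorem presupposes no join, meet, or set order.

The characterization has a negative side and a positive side. On the negative side, a pseudo lattice qualifies only if it is a lattice, and the payoffs must then be supermodular in the ordinary sense. So the failure above cannot be repaired by choosing another metric. It also occurs for lotteries and for information structures.

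On the positive side, many non-lattices qualify. In them, two actions may have no common upper bound, as with rival standards or opposite political positions. For these domains we prove a monotonicity theorem. When the radius is finite, we also prove a fixed-point theorem and the comparative statics of pure, mixed, and perfect equilibria.

**Related Literature.** The converse results of Milgrom and Shannon (1994) and CKK start from a lattice or pseudo lattice and a strong set order, and derive conditions on payoffs. We derive the structure of the domain as well. Quah (2007) and Dziewulski and Quah (2024) treat non-lattice constraints for concave and linear objectives. Dekel, Quah, and Sinander (2025) allow very general adjustment costs on a lattice. They compare new choices with an initial optimum, whereas we compare solutions at arbitrary ordered parameters. Whitmeyer (2026) derives attitudes toward risk from MCS, taking actions to be totally ordered.

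The closest mathematical work is in combinatorial optimization. Spaces with medians were studied by Bandelt, van de Vel, and Verheul (1993). Our finite domains are the *oriented modular graphs*, which Karzanov (1998) and Hirai (2016) showed to mark the boundary between polynomial and NP-hard facility location. The fractional join is Hirai's. For finite domains, Lemmas 1–4 and Proposition 2 below are versions of results of Hirai (2016), Chalopin et al. (2020), and Dvořák and Kolmogorov (2021). We prove them for compact domains. That literature concerns algorithms and geometry. To our knowledge, the equivalence with MCS is new, and its necessity half is our main contribution.

Section 2 introduces the domains and the payoffs. Section 3 treats individual choice, Section 4 treats fixed points and games, and Section 5 discusses the limits of the results. Proofs are in the Appendix.

## 2 Preliminaries

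### 2.1 The domain

Throughout, $X$ is a compact metrizable space with a closed partial order $\le$. Finite posets are a special case. Products carry the product order. We write ${\uparrow}C$ for the set of points above some point of $C$, ${\downarrow}C$ for the set of points below one, and $[x,y]={\uparrow}x\cap{\downarrow}y$. The *dual* of a statement is obtained by reversing the order.

For sets, $S\le_{ws}S'$ means that $S\subset{\downarrow}S'$ and $S'\subset{\uparrow}S$. A correspondence is *nondecreasing* if it is so in this weak-set order. A *zigzag* is a finite sequence in which consecutive terms are comparable. The set $X$ is **order-connected** if any two points are joined by a zigzag. Every pseudo lattice is order-connected.

Let $d$ be a continuous metric on $X$. On products we add the coordinate metrics. A sequence $x_0,\dots,x_k$ is *geodesic* if $\sum_i d(x_{i-1},x_i)=d(x_0,x_k)$. Let
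$$I(x,y)=\{z: d(x,z)+d(z,y)=d(x,y)\}.$$
A set is *convex* if it contains $I(x,y)$ whenever it contains $x$ and $y$. A *median* of $x,y,z$ is a point of $I(x,y)\cap I(y,z)\cap I(x,z)$.

We call $(X,d)$ a **modular domain** if:

- **(D1)** any three points have a median;
- **(D2)** $d(x,y)+d(x',y')\le d(x,y')+d(x',y)$ whenever $x\le x'$ and $y\le y'$;
- **(D3)** any two points are joined by a geodesic zigzag.

These conditions are self-dual and are preserved by finite products.

**Example 1 (Lattices).** Every compact sublattice of $\mathbb R^k$ is a modular domain under the $\ell_1$ metric. The coordinatewise median gives (D1), and $x,\,x\wedge y,\,y$ is a geodesic zigzag.

**Example 2 (Exclusive options).** Fix a list of conflicting pairs of activities. Let $X$ consist of all $x\in[0,1]^k$ with $x_ix_j=0$ for each conflicting pair. The same argument shows that $X$ is a modular domain. If there is a conflict, $X$ is not a pseudo lattice.

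**Example 3 (Polarization).** Let $X=[-1,1]$ with the usual metric. Say that $y$ is above $x$ if $x$ lies between $0$ and $y$, so that $y$ is a more extreme position on the same side. This is Example 2 with two conflicting activities.

**Lemma 1.** *In a modular domain:*

*(a) $I(x,y)$ is nondecreasing in $(x,y)$. If $C$ is closed and convex, so are ${\uparrow}C$ and ${\downarrow}C$.*

*(b) $I(x,y)=[x,y]$ whenever $x\le y$.*

*(c) If $x$ and $y$ have a common lower bound, they have a greatest one, $x\wedge y$, and it lies in $I(x,y)$. The dual holds for $x\vee y$.*

For finite sets, the definition can be checked on the Hasse diagram, viewed as an undirected graph with edges of unit length.

**Proposition 1.** *A finite order-connected poset is a modular domain under some metric if and only if, in its Hasse diagram, any three vertices have a median and every 4-cycle has a largest and a smallest vertex.*

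Thus every finite tree qualifies, however its edges are oriented. The example in the Introduction does not, because of the cycle $(1,0),(2,1),(0,1),(1,2)$.

### 2.2 Supermodularity without joins

Let $p$ and $q$ be points of a modular domain with meet $o=p\wedge q$. For $z\in I(p,q)$, put
$$A(z)=d(o,z\wedge p),\qquad B(z)=d(o,z\wedge q).$$
These numbers measure how much of $p$ and how much of $q$ is retained by $z$. For $s\in[0,1]$, call $z$ an **$s$-compromise** if it maximizes $sA+(1-s)B$ on $I(p,q)$. In particular, $p$ is a $1$-compromise and $q$ is a $0$-compromise.

**Lemma 2.** *(a) If $z$ is an $s$-compromise and $z'$ is an $s'$-compromise with $s<s'$, then $z\wedge p\le z'\wedge p$ and $z\wedge q\ge z'\wedge q$. (b) For all but countably many $s$, the $s$-compromise is unique.*

Write $p\vee_s q$ for an $s$-compromise. By the maximum theorem, it is continuous in $s$ wherever it is unique. Drawing $s$ uniformly gives a lottery, the *fractional join*. If $p\vee q$ exists, then $p\vee_s q=p\vee q$ for all $s\in(0,1)$. Define $p\wedge_s q$ dually when $p$ and $q$ have a common upper bound.

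A continuous function $f$ is **supermodular** if
$$f(p)+f(q)\le f(p\wedge q)+\int_0^1 f(p\vee_s q)\,ds \tag{SUP}$$
whenever $p$ and $q$ have a common lower bound, and the dual inequality holds whenever they have a common upper bound.

On a lattice this is Topkis's definition. In Example 3 it says that the graph of $f$ lies below some line through $(0,f(0))$.

In a product, all these operations act coordinatewise. Hence supermodularity is preserved by nonnegative combinations, uniform limits, and fixing, repeating, or adding coordinates. It can also be checked one variable at a time. Recall that $f(x,t)$ has *increasing differences* if $f(x',t)-f(x,t)$ is nondecreasing in $t$ whenever $x\le x'$.

**Proposition 2.** *Let $Y$ and $Y'$ be modular domains.*

*(a) A Lipschitz function on $Y\times Y'$ is supermodular if and only if it is supermodular in each argument and has increasing differences.*

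*(b) The function $-d$ is supermodular on $Y\times Y$.*

## 3 Individual Choices

### 3.1 The characterization

A *class* $\mathcal U$ is a set of continuous functions, each defined on some power of $X$. A **problem built from $\mathcal U$** is a function $U(x,t)$ on $X^n\times X^m$ that is a finite nonnegative combination of members of $\mathcal U$, each evaluated at some list of coordinates of $(x,t)$. Here $x$ is chosen and $t$ is a parameter. Let $M(t)=\arg\max_x U(x,t)$. Finite-horizon planning on an event tree is one example, and a team on a network is another.

We call $\mathcal U$ **monotone** if every problem built from it satisfies:

> **(M)** whenever $t\le t'$, there exist $x\in M(t)$ and $x'\in M(t')$ with $x\le x'$.

This is less than either the strong-set or the weak-set order requires.

An **adjustment cost** is a continuous function $c$ on $X^2$ such that $c(x,x)=0$ and
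$$\bar c(x,y):=\tfrac12\,[c(x,y)+c(y,x)]\ \ge\ \rho(x,y)$$
for some continuous metric $\rho$. On a finite set, this says only that round trips are costly. On a subset of $\mathbb R^k$, it holds if $c(x,y)\ge\kappa\|x-y\|$ for some $\kappa>0$. The cost need not be symmetric, convex, or related to the order. It generates the metric
$$d_c(x,y)=\inf\Big\{\sum_{i=1}^k\bar c(x_{i-1},x_i): k\ge1,\ x_0=x,\ x_k=y\Big\}.$$

**Theorem 1 (Characterization).** *Let $X$ be order-connected, and let $\mathcal U$ contain $-c$ for some adjustment cost $c$. The following are equivalent:*

*(i) $\mathcal U$ is monotone.*

*(ii) In every problem built from $\mathcal U$, $M(t)$ is nondecreasing in the weak-set order.*

*(iii) $(X,d_c)$ is a modular domain, and every member of $\mathcal U$ is supermodular.*

*Moreover, $X$ admits a monotone class containing the negative of an adjustment cost if and only if it is a modular domain under some metric.*

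The idea behind necessity is as follows. An agent who must travel from $a$ to $b$, and who cares mostly about adjustment costs, stays in $I(a,b)$. Adding a small pull toward a target makes her choose the point of $I(a,b)$ nearest to it. If the target is a common lower bound of $a$ and $b$, monotonicity forces this point to be their meet. Moving the parameters along zigzags produces medians. Finally, we charge a linear price for progress along $I(a,b)$ and integrate the resulting demand curves. This turns the ordinal hypothesis (M) into the cardinal inequality (SUP).

**Corollary 1.** *Let $X$ be a pseudo lattice, and let $\mathcal U$ contain $-c$ for some adjustment cost $c$. Then $\mathcal U$ is monotone if and only if $X$ is a lattice and every member of $\mathcal U$ is supermodular in Topkis's sense. In that case the lattice is modular.*

This applies to each of CKK's Examples 1–3: the six-point set, the lotteries on $\{0,1\}^2$ under stochastic dominance, and the information structures with three or more states under the convex order (see Müller and Scarsini 2006). None of these is a lattice, so none supports a monotone class with an adjustment cost.

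There is no conflict with CKK's theorems. Their pseudo supermodular functions do form a monotone class. The corollary shows that, outside lattices, this class cannot contain the negative of any adjustment cost.

### 3.2 The monotonicity theorem

Sufficiency in Theorem 1 rests on a result that allows any partially ordered parameter set $T$. Recall that $f$ satisfies *single crossing* if, for $x\le x'$ and $t\le t'$, the inequality $f(x',t)\ge(>)\,f(x,t)$ implies $f(x',t')\ge(>)\,f(x,t')$.

**Theorem 2 (Monotonicity).** *Let $Y$ be a modular domain, and let $f:Y\times T\to\mathbb R$ be supermodular in its first argument and satisfy single crossing. Then $\arg\max_x f(x,t)$ is nondecreasing in $t$. If $T$ is also a modular domain and $f$ is supermodular on $Y\times T$, then $\max_x f(x,t)$ is supermodular in $t$.*

The second statement allows the theorem to be used recursively in dynamic programming. The proof cannot take the join of two optima, since they may have no common bound. It shows instead that a point is optimal as soon as it is at least as good as every point comparable to it.

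### 3.3 Decision under uncertainty

When the cost is itself a metric, one static problem already determines the domain.

**Corollary 2.** *Let $X$ be order-connected and let $d$ be a continuous metric. The set of best guesses*
$$\arg\min_{x\in X}\int d(x,\theta)\,\eta(d\theta)$$
*is nondecreasing in the belief $\eta$, under first-order stochastic dominance, if and only if $(X,d)$ is a modular domain.*

## 4 Fixed Points and Nash Equilibria

### 4.1 Existence and comparative statics of fixed points

The fixed-point theorem of CKK, like Tarski's, uses largest and smallest points. A modular domain may have neither. Say that it has **finite radius** if some point is joined to all others by zigzags with a bounded number of steps. This holds for finite domains and for domains with a smallest point, and it is preserved by finite products.

**Theorem 3.** *Let $Y$ be a modular domain of finite radius. Let $F(x,t)\subset Y$ be nonempty, compact, and nondecreasing in $(x,t)\in Y\times T$. Then the set of fixed points of $F(\cdot,t)$ is nonempty and nondecreasing in $t$.*

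The proof exhausts $Y$ by convex sets and carries a fixed point from each to the next. It adapts the dismantling argument for finite posets of Walker (1984).

### 4.2 Supermodular games

Consider finitely many players whose strategy sets $S_i$ are modular domains of finite radius. Each payoff $u_i(s,t)$ is continuous in $s$, is supermodular in $s_i$, and has increasing differences between $s_i$ and $(s_{-i},t)$. Mixed strategies are ordered by stochastic dominance, player by player.

We use CKK's definition of perfection. Given measures $\mu_i$ on $S_i$ of mass less than one, the *$\mu$-constrained game* restricts player $i$ to mixed strategies that are at least $\mu_i$ on every Borel set. A *perfect equilibrium* is a weak limit of equilibria of constrained games in which the $\mu_i$ have full support and vanishing mass.

**Theorem 4.** *(i) For each $t$, the game has a pure Nash equilibrium and a pure perfect equilibrium. (ii) The sets of pure Nash, mixed Nash, and perfect equilibria are each nondecreasing in $t$.*

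**Application to polarization.** Let actions $s_i$ and ideal points $t_i$ lie in the domain of Example 3, and let
$$u_i=g_i(s_i)-b_i|s_i-t_i|-\sum_{j\ne i} w_{ij}\,|s_i-\sigma_{ij}s_j| .$$
Here $b_i,w_{ij}\ge0$, and $g_i$ is continuous and lies below a line through $(0,g_i(0))$. The sign $\sigma_{ij}\in\{-1,1\}$ says whether $i$ wants to oppose $j$ or to imitate her.

Negation preserves both the order and the metric, so Proposition 2 and Theorem 4 apply for every sign pattern. If ideal points become more extreme, every equilibrium is dominated by a new one in which all players are weakly more extreme and none has changed sides. This holds even for three mutual opponents, where no reversal of individual orders on the line produces complementarity.

## 5 Concluding Remarks

For theories that allow addition and an adjustment cost, Theorem 1 identifies what can be removed from the lattice assumption. The existence of bounds is dispensable. The uniqueness of minimal upper bounds and maximal lower bounds is not, and neither is supermodularity.

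Three hypotheses delimit this conclusion, and none can simply be dropped.

- **Order-connectedness.** On an antichain every class is monotone.
- **The adjustment cost.** Functions of a single variable form a monotone class on any domain. We have not classified the monotone classes that contain no adjustment cost.
- **The kink.** Let $X\subset\mathbb R^k$ be compact and convex, ordered by any closed pointed convex cone. The class $\{-\|x-y\|^2\}$ is monotone, because each choice linked to a parameter is a fixed weighted average of the parameters. We leave open the classification for smooth costs on infinite domains.

## Appendix A. Proofs for Section 2

We often use the following consequence of the triangle inequality: if $z\in I(x,y)$ and $w\in I(z,y)$, then $x,z,w,y$ is geodesic.

**Claim 1.** *In a modular domain, if $x'\le x$, $w'\in I(x',w)$, and $w\in I(x,w')$, then $w'\le w$.*

*Proof.* Let $r,r^+$ be consecutive terms of a geodesic zigzag from $w'$ to $w$. The hypotheses give
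$$d(x',r^+)=d(x',r)+d(r,r^+),\qquad d(x,r)=d(x,r^+)+d(r,r^+).$$
If $r^+\le r$, then (D2) gives $d(x',r^+)+d(x,r)\le d(x',r)+d(x,r^+)$, so $r=r^+$. Hence every step is upward. ∎

**Proof of Lemma 1.** (a) By duality, and changing one endpoint at a time, it suffices to take $x'\le x$ and $w\in I(x,y)$ and find $w'\le w$ in $I(x',y)$. By Claim 1, any median $w'$ of $x',y,w$ will do.

If $x,y$ lie above $x',y'\in C$, then every point of $I(x,y)$ lies above a point of $I(x',y')\subset C$. So ${\uparrow}C$ is convex, and it is closed by compactness. The case of ${\downarrow}C$ is dual.

(b) The sets ${\uparrow}x$ and ${\downarrow}y$ are convex, so $I(x,y)\subset[x,y]$. Conversely, if $x\le z\le y$, then (D2) gives $d(x,z)+d(z,y)\le d(x,y)+d(z,z)$.

(c) Let $o\le x,y$, and let $m$ be a median of $o,x,y$. By (b), $m\le x,y$. Since $m\in I(x,y)$, convexity places $m$ above every common lower bound. ∎

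**Proof of Proposition 1.** Suppose $(X,d)$ is a modular domain. By (D3) and Lemma 1(b), the pairs $x\ne y$ with $I(x,y)=\{x,y\}$ are exactly the edges of the Hasse diagram. For a finite metric satisfying (D1), a path along such pairs is geodesic if and only if it has the fewest edges among paths with the same ends (Bandelt 1985; restated in Dvořák and Kolmogorov 2021, Section 2). So the graph has medians. A 4-cycle in a Hasse diagram either has a largest and a smallest vertex, or consists of two points both covering two others. Lemma 1(c) excludes the latter.

Conversely, let $d$ be the graph metric. Only (D2) needs proof, and it suffices to treat edges $a<b$ and $t<t'$. By (D1), the distances from any point to the two ends of an edge differ by exactly one. So a violation has
$$d(b,t)=d(a,t')=D,\qquad d(a,t)=d(b,t')=D+1 .$$
Choose a violation with $D$ minimal. Then $D>0$, since otherwise $a<b=t<t'=a$.

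Let $b_1$ be a neighbor of $b$ closer to $t$. Then $d(a,b_1)=2$ and $d(b_1,t')=D$. A median $a_1$ of $a,b_1,t'$ is therefore adjacent to $a$ and $b_1$ and has $d(a_1,t')=D-1$. The 4-cycle $a,b,b_1,a_1$ has a largest and a smallest vertex, so $a_1<b_1$. Since $d(a_1,t)\ge D$, the edges $a_1<b_1$ and $t<t'$ give a violation with smaller $D$, a contradiction. ∎

**Coordinates on $I(p,q)$.** Fix $p,q$ with meet $o$. Put $v=d(o,\cdot)$, $\alpha=v(p)$, and $\beta=v(q)$. For $x,y\ge o$, Lemma 1 gives
$$d(x,y)=v(x)+v(y)-2v(x\wedge y),\qquad v(x\vee y)+v(x\wedge y)=v(x)+v(y), \tag{1}$$
the second identity holding whenever $x\vee y$ exists.

By (1), a point $z\ge o$ lies in $I(p,q)$ if and only if $v(z)=v(z\wedge p)+v(z\wedge q)$, that is, if and only if $z=(z\wedge p)\vee(z\wedge q)$.

Call $(a,b)\in[o,p]\times[o,q]$ *compatible* if $a\vee b$ exists. In that case $z=a\vee b$ satisfies
$$v(a)+v(b)\le v(z\wedge p)+v(z\wedge q)\le v(z)=v(a)+v(b),$$
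so $z\wedge p=a$ and $z\wedge q=b$. Thus the points of $I(p,q)$ correspond one-to-one to compatible pairs. On $I(p,q)$ we have
$$d(o,z)=A(z)+B(z),\qquad d(q,z)=\beta+A(z)-B(z). \tag{2}$$
In particular, $A$ and $B$ are continuous.

**Proof of Lemma 2.** Let $(a,b)$ and $(a',b')$ be compatible. Since $a\vee a'\in I(a,a')$, Lemma 1(a) gives a point $w\ge a\vee a'$ in $I(a\vee b,a'\vee b')$. By convexity, $w\ge b\wedge b'$. So $(a\vee a',b\wedge b')$ is compatible. Likewise, so is $(a\wedge a',b\vee b')$.

Now let the two pairs be an $s$-compromise and an $s'$-compromise. Using (1), put
$$\gamma=v(a\vee a')-v(a')=v(a)-v(a\wedge a'),\qquad \delta=v(b\vee b')-v(b)=v(b')-v(b\wedge b').$$
Both numbers are nonnegative. Comparison with the two new pairs gives
$$s'\gamma\le(1-s')\delta,\qquad (1-s)\delta\le s\gamma .$$
If $s<s'$, adding these yields $\gamma=\delta=0$, which is (a).

If $s=s'$, both inequalities are equalities, so $(a\vee a',b\wedge b')$ is another $s$-compromise. The maximal value of $sA+(1-s)B$ is convex in $s$, hence differentiable at all but countably many $s\in(0,1)$. At a point of differentiability, all $s$-compromises have the same $A-B$, and hence the same $A$ and $B$. So $\gamma=\delta=0$ there, giving $a\le a'$ and $b'\le b$. By symmetry, the two pairs coincide. ∎

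For $0\le s<s'\le1$, call $(p,q)$ an **$(s,s')$-pair** if $p\wedge q$ exists, $q$ is an $s$-compromise, and $p$ is an $s'$-compromise. For such a pair,
$$sA+(1-s)B\le(1-s)\beta\ \text{ on } I(p,q),\qquad (1-s)\beta-s\alpha\le(s'-s)\,d(p,q). \tag{3}$$
The second inequality follows from $(1-s')\beta\le s'\alpha$ and $d(p,q)=\alpha+\beta$.

**Lemma 3.** *An $L$-Lipschitz function $f$ on a modular domain is supermodular if and only if it satisfies (S1), (S2), and the dual of (S2), where:*

- ***(S1)*** *$f(p)+f(q)\le f(p\wedge q)+f(p\vee q)$ whenever both the meet and the join exist;*
- ***(S2)*** *for some constant $K$ and all $(s,s')$-pairs, $\;sf(p)+(1-s)f(q)-f(p\wedge q)\le K(s'-s)\,d(p,q)$.*

*For supermodular $f$ one may take $K=2L$.*

*Proof.* Let $f$ be supermodular. Then (S1) is immediate. For an $(s,s')$-pair, Lemma 2(a) shows that $p\vee_\sigma q=q$ for $\sigma<s$ and $p\vee_\sigma q=p$ for $\sigma>s'$. Normalize $f(o)=0$. By (2), $|f|\le L\,d(p,q)$ on $I(p,q)$. So (SUP) gives
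$$s'f(p)+(1-s)f(q)\le L(s'-s)\,d(p,q),$$
which yields (S2) with $K=2L$.

Conversely, assume (S1) and (S2), and fix $p,q$ with meet $o$. Put $s_i=i/N$. Choose $s_i$-compromises $z_i=a_i\vee b_i$, with $z_0=q$ and $z_N=p$. By Lemma 2(a), the $a_i$ increase from $o$ to $p$ and the $b_i$ decrease from $q$ to $o$. Let $m_i=a_i\vee b_{i+1}$, a common lower bound of $z_i$ and $z_{i+1}$. By (2),
$$d(z_i,m_i)+d(m_i,z_{i+1})=d(q,z_{i+1})-d(q,z_i)\le d(z_i,z_{i+1}).$$
So equality holds. Hence $z_0,\dots,z_N$ is geodesic, and $m_i\in I(z_i,z_{i+1})$, which makes $m_i$ equal to $z_i\wedge z_{i+1}$.

It follows that $I(z_i,z_{i+1})\subset I(p,q)$. On the smaller set, $d(m_i,\cdot)-d(o,\cdot)$ and $d(z_i,\cdot)-d(q,\cdot)$ are constant. By (2), the coordinates relative to $(z_{i+1},z_i)$ differ from $A$ and $B$ by constants. So $(z_{i+1},z_i)$ is an $(s_i,s_{i+1})$-pair.

We have $m_i\vee b_i=z_i$ and $m_i\wedge b_i=b_{i+1}$. Applying (S1) and then (S2) gives
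$$f(b_i)-f(b_{i+1})\le f(z_i)-f(m_i)\le s_i\,[f(z_i)-f(z_{i+1})]+\tfrac KN\,d(z_i,z_{i+1}).$$
Summing over $i$,
$$f(q)-f(o)\le\frac1N\sum_{i=1}^N f(z_i)-f(p)+\frac KN\,d(p,q).$$
The function $s\mapsto f(p\vee_s q)$ is bounded and continuous outside a countable set. So the Riemann sums converge, and we obtain (SUP). The dual is proved in the same way. ∎

**Proof of Proposition 2.** (a) Necessity follows by fixing one argument, and by applying (S1) to the points $(x',y)$ and $(x,y')$ with $x\le x'$ and $y\le y'$.

For sufficiency we use Lemma 3. Let $(p,p')$ and $(q,q')$ have meet $(o,o')$. If they also have a join $(r,r')$, then separate supermodularity and increasing differences give
$$f(p,p')-f(o,p')\le f(r,r')-f(q,r'),\qquad f(o,p')-f(o,o')\le f(q,r')-f(q,q').$$
The sum of these is (S1).

If the two points form an $(s,s')$-pair, so do their components. Therefore
$$\begin{aligned}
sf(p,p')+(1-s)f(p,q')-f(p,o')&\le 2L(s'-s)\,d(p',q'),\\
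sf(p,q')+(1-s)f(q,q')-f(o,q')&\le 2L(s'-s)\,d(p,q),\\
f(p,o')+f(o,q')-f(p,q')-f(o,o')&\le0 .
\end{aligned}$$
The sum of these is (S2). The dual is analogous.

(b) By (a) and (D2), it suffices to treat $-d(\cdot,t)$. Let $w$ be a median of $p,q,t$. Then $d(z,t)\le d(z,w)+d(w,t)$ for all $z$, with equality for $z=p$ and $z=q$. So in (S1) and (S2) we may replace $t$ by $w\in I(p,q)$.

If $p\vee q$ exists, then $w\in[o,p\vee q]$, and
$$d(o,w)+d(w,p\vee q)=\alpha+\beta=d(p,w)+d(q,w).$$
This gives (S1). For an $(s,s')$-pair, (2) and (3) give
$$d(o,w)-s\,d(p,w)-(1-s)\,d(q,w)=2[sA(w)+(1-s)B(w)]-s\alpha-(1-s)\beta\le(s'-s)\,d(p,q).$$
This gives (S2). The dual is analogous. ∎

## Appendix B. Proofs for Section 3

Call $x$ *locally optimal in $C$* if $x\in C$ and $f(x)\ge f(y)$ for every $y\in C$ comparable to $x$.

**Lemma 4.** *If $f$ is supermodular on a modular domain $Y$, every locally optimal point of $Y$ maximizes $f$.*

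*Proof.* First, let $x$ be locally optimal in a closed convex set $C$, and let $o\le x$. We show that $x$ maximizes $f$ on $C\cap{\uparrow}o$. Among the maximizers on this set, choose $y$ nearest to $x$. Since $f(x\wedge y)\le f(x)$, (SUP) gives
$$f(y)\le\int_0^1 f(x\vee_s y)\,ds .$$
The points $x\vee_s y$ lie in $I(x,y)\subset C\cap{\uparrow}o$. So for almost all $s$ they are maximizers, and by the choice of $y$ they equal $y$. For these $s$,
$$(1-s)\,d(x\wedge y,y)\ge s\,d(x\wedge y,x).$$
Letting $s\to1$ gives $x\le y$, and hence $f(y)\le f(x)$.

Now fix any $y\in Y$. Put $C_0=\{y\}$, and let $C_{k+1}$ be alternately ${\uparrow}C_k$ and ${\downarrow}C_k$. These sets are closed and convex, and they exhaust $Y$. It suffices to show, by induction on $k$, that every point locally optimal in $C_k$ has value at least $f(y)$.

By duality, assume $C_{k+1}={\uparrow}C_k$. Let $x$ be locally optimal in $C_{k+1}$, and let $x'$ maximize $f$ on $C_k\cap{\downarrow}x$. We claim that $x'$ is locally optimal in $C_k$. Points of $C_k$ below $x'$ are no better, by the choice of $x'$. Let $z\in C_k$ lie above $x'$. Then $x\wedge z\in[x',z]\subset C_k$, so $f(x\wedge z)\le f(x')$. Also $x\vee_s z\in C_{k+1}\cap{\uparrow}x'$, so $f(x\vee_s z)\le f(x)$ by the first paragraph. Now (SUP) gives $f(z)\le f(x')$.

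The induction hypothesis therefore yields $f(x)\ge f(x')\ge f(y)$. ∎

**Proof of Theorem 2.** Let $t\le t'$, let $x$ be optimal at $t$, and let $y$ maximize $f(\cdot,t')$ on ${\uparrow}x$. No point above $y$ is better at $t'$. If $z\le y$, then $x$ and $z$ have a common upper bound, so
$$f(x,t)+f(z,t)\le f(x\vee z,t)+\int_0^1 f(x\wedge_s z,t)\,ds\le f(x\vee z,t)+f(x,t).$$
By single crossing, $f(z,t')\le f(x\vee z,t')\le f(y,t')$. Lemma 4 shows that $y$ is optimal at $t'$. The other half of the weak-set order is dual.

For the second statement, let $t,t'\ge o$, and let $x^o$ be optimal at $o$. By the first part, there are optima $x$ at $t$ and $x'$ at $t'$, both above $x^o$. Apply (SUP) to $(x,t)$ and $(x',t')$, and bound each term on the right by the maximum over its first argument. The dual is analogous. ∎

**Proof of Theorem 1.** Theorem 2 shows that (iii) implies (ii), and clearly (ii) implies (i). The final sentence follows from the equivalence and Proposition 2(b), taking $c=d$. It remains to show that (i) implies (iii).

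Assume (i) and write $d=d_c$. Since $\rho\le d\le\bar c$, the function $d$ is a metric. It is continuous because
$$|d(x,y)-d(x',y')|\le\bar c(x,x')+\bar c(y,y').$$

Call $F(x,t)$ *attainable* if it is a uniform limit of functions $\max_y U(x,y,t)$, with $U$ built from $\mathcal U$. We record three facts.

- Nonnegative combinations of attainable functions, evaluated at any lists of coordinates, are attainable.
- Attainable functions satisfy (M). To see this, treat $(x,y)$ as the choice and pass to the limit, using compactness and the closed order.
- The function $-d$ is attainable. Indeed, the least cost of a $k$-step path is continuous and decreases to $d$, and the convergence is uniform by Dini's theorem.

**Lemma 5.** *Let $F$ be attainable on $X^n\times X^m$, and let $\lambda\in\mathbb R$. The set of maximizers of $F(x,t)-\lambda d(a,x)$ over $x\in I(a,b)$ is nondecreasing in $(a,b,t)$.*

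*Proof.* If $\lambda<0$, replace $-\lambda d(a,x)$ by $\lambda d(x,b)$. On $I(a,b)$ this changes the objective by a constant. In either case we have an attainable objective $G$.

Let $(a,b,t)\le(a',b',t')$, and let $x^*$ be a maximizer at $(a,b,t)$. For $\varepsilon,K>0$, apply (M) to
$$G-\varepsilon\, d(x,x^*)-K\,[d(x,a)+d(x,b)],$$
with $x^*$ as an extra parameter that is held fixed. As $K\to\infty$, a subsequence of the ordered pairs of maximizers converges to ordered maximizers of $G-\varepsilon d(\cdot,x^*)$ on $I(a,b)$ and on $I(a',b')$. The first of these must be $x^*$. Letting $\varepsilon\to0$ gives a maximizer at $(a',b',t')$ above $x^*$. The other half is dual. ∎

Let $N(a,b;t)$ be the set of points of $I(a,b)$ nearest to $t$. By Lemma 5, both $I(a,b)$ and $N(a,b;t)$ are nondecreasing in all their arguments.

*Step 1: Parts (b) and (c) of Lemma 1 hold.* Since $I(x,x)=\{x\}$, the sets ${\uparrow}x$ and ${\downarrow}x$ are convex. So $I(a,b)\subset[a,b]$ when $a\le b$. If $a\le z\le b$, then
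$$\{z\}=N(a,z;z)\le_{ws}N(a,b;z)\le_{ws}N(z,b;z)=\{z\}.$$
Thus $z\in I(a,b)$, which proves (b).

If $o\le a,b$ and $m\in N(a,b;o)$, comparison with $N(a,b;a)=\{a\}$ and $N(a,b;b)=\{b\}$ gives $m\le a,b$. By convexity, $m$ is above every common lower bound. So $m=a\wedge b$. Joins are dual.

*Step 2: (D3) holds.* We induct on the number $k$ of steps in a zigzag $x=t_0,\dots,t_k=y$. Put $m_0=x$, and successively choose $m_j\in N(x,y;t_j)$ comparable to $m_{j-1}$. Then $m_k=y$. So $m_1$ lies in $I(x,y)$, is comparable to $x$, and is joined to $y$ in $k-1$ steps. By induction, a geodesic zigzag joins $m_1$ to $y$. Prefix it with $x$.

*Step 3: (D2) holds.* Let $a\le b$, and let $g$ be $L$-Lipschitz. For each $\lambda$, choose any maximizer $x_\lambda$ of $g-\lambda d(a,\cdot)$ on $[a,b]$. The maximal value is convex in $\lambda$, with subgradient $-d(a,x_\lambda)$. It equals $g(a)$ at $\lambda=L$ and $g(b)+L\,d(a,b)$ at $\lambda=-L$. Therefore
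$$g(b)-g(a)=\int_{-L}^{L}d(a,x_\lambda)\,d\lambda-L\,d(a,b). \tag{4}$$

Take $g=-d(\cdot,t)$ and $g'=-d(\cdot,t')$ with $t\le t'$. By Lemma 5 we can choose $x_\lambda\le x'_\lambda$, and then $d(a,x_\lambda)\le d(a,x'_\lambda)$ by Step 1. So (4) gives $g(b)-g(a)\le g'(b)-g'(a)$, which is (D2).

*Step 4: If $a$ and $z$ are comparable, then $a,z,b$ have a median for every $b$.* We induct on the number of steps in a geodesic zigzag from $a$ to $b$. If there are none, $a$ is a median. Otherwise let $p$ be the second term, and assume by duality that $a\le z$.

Choose $m\in I(z,b)$ with $m\ge p$. If $p\le a$, take $m=z$. If $p\ge a$, such an $m$ exists because $p\in I(a,b)\le_{ws}I(z,b)$. By induction, $p,m,b$ have a median $r$. It lies in $[p,m]$, in $I(p,b)\subset I(a,b)$, and in $I(m,b)\subset I(z,b)$. So any median of $a,z,r$ is a median of $a,z,b$.

If $p\le a$, then $r\le z$, and Step 1 shows that $a\vee r$ is such a median. If $p\ge a$, then $r\ge a$, and $z\wedge r$ is one.

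*Step 5: (D1) holds.* Take three points $a,b,e$. Replace $a$ by a point of $I(a,b)\cap I(a,e)$ farthest from it. Then $I(a,b)\cap I(a,e)=\{a\}$, and it suffices to show that $a\in I(b,e)$. Put $g=d(\cdot,b)+d(\cdot,e)$.

Let $z\ge a$. By Step 4, there are medians $m$ of $a,z,b$ and $m'$ of $a,z,e$. Both lie in $[a,z]$. Their meet lies in $[a,m]\cap[a,m']\subset I(a,b)\cap I(a,e)$, so it equals $a$. Hence $d(a,m)+d(a,m')=d(m,m')$, and
$$g(z)-g(a)=d(z,m)+d(z,m')-d(a,m)-d(a,m')\ge0 .$$
Dually, $g(z)\ge g(a)$ for $z\le a$.

Now take a zigzag $a=t_0,\dots,t_k=b$. Trivially, $a$ minimizes $g$ on $I(a,t_0)$. If it does so on $I(a,t_j)$, then Lemma 5 gives a minimizer on $I(a,t_{j+1})$ that is comparable to $a$. So $a$ is a minimizer there too. In the end $g(a)\le g(b)=d(b,e)$, as required.

Thus $(X,d)$ is a modular domain, and so are its powers.

*Step 6: Every $u\in\mathcal U$ is supermodular.* The function
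$$f(x)=\max_y\,[u(y)-L\,d(x,y)]$$
is attainable and $L$-Lipschitz, and it converges uniformly to $u$ as $L\to\infty$. So it suffices to verify the conditions of Lemma 3 for $f$. We use the notation $o,v,\alpha,\beta$ of Appendix A.

For (S1), let $r=p\vee q$. By (1), $d(q,r)=d(o,p)$. Since $(o,p)\le(q,r)$, Lemma 5 gives, for each $\lambda$, points $x_\lambda\le x'_\lambda$ that maximize $f-\lambda d(o,\cdot)$ on $[o,p]$ and $f-\lambda d(q,\cdot)$ on $[q,r]$, respectively. Then $x'_\lambda\ge x_\lambda\vee q$, so by (1),
$$d(q,x'_\lambda)\ge v(x_\lambda\vee q)-v(q)=d(o,x_\lambda).$$
Now (4) gives $f(p)-f(o)\le f(r)-f(q)$.

For (S2), let $(p,q)$ be an $(s,s')$-pair, and let $z_\lambda$ maximize $f-\lambda d(q,\cdot)$ on $I(q,p)$. Both $(o,p)$ and $(q,o)$ lie below $(q,p)$. So Lemma 5 gives points $x_\lambda,y_\lambda\le z_\lambda$ such that:

- $x_\lambda$ maximizes $f-\lambda d(o,\cdot)$ on $[o,p]$;
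- $y_\lambda$ maximizes $f-\lambda d(q,\cdot)$, or equivalently $f+\lambda d(o,\cdot)$, on $[o,q]$.

By (3),
$$s\,v(x_\lambda)+(1-s)\,v(y_\lambda)\le sA(z_\lambda)+(1-s)B(z_\lambda)\le(1-s)\beta .$$
Integrate over $\lambda\in[-L,L]$ and apply (4) to both intervals, changing $\lambda$ to $-\lambda$ for the second. Using (3) again, we obtain
$$s[f(p)-f(o)]+(1-s)[f(q)-f(o)]\le L\,[(1-s)\beta-s\alpha]\le L(s'-s)\,d(p,q).$$
This is (S2). Its dual follows by reversing the order. ∎

**Proof of Corollary 1.** Sufficiency is Topkis's theorem. For necessity, Theorem 1 makes $X$ a modular domain. Any two points have common upper and lower bounds, so $X$ is a lattice by Lemma 1(c), and (SUP) is the usual inequality.

A compact lattice with a closed order has a smallest point $o$. By (1), $v=d_c(o,\cdot)$ is strictly increasing and satisfies $v(x\vee y)+v(x\wedge y)=v(x)+v(y)$. A lattice carrying such a function is modular (Birkhoff 1967, Chapter X). ∎

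**Proof of Corollary 2.** On a modular domain, the negative of the expected loss is supermodular in $x$ by Proposition 2(b). It has increasing differences in $(x,\eta)$ by (D2). So Theorem 2 applies.

Conversely, monotonicity in $\eta$ gives (M) for every objective $-\sum_j w_j\,d(x,t_j)$ with $x\in X$ and $w_j\ge0$. Steps 1–5 above, and the instances of Lemma 5 on which they rely, use (M) only for such objectives. ∎

## Appendix C. Proofs for Section 4

The next lemma is a standard argument going back to Smithson (1971).

**Lemma 6.** *Let $Z$ be a compact space with a closed partial order. Let $F:Z\rightrightarrows Z$ be nondecreasing, with nonempty compact values. If $F(x)$ contains a point above $x$, then $F$ has a fixed point above $x$. The dual also holds.*

*Proof.* Let $P=\{z\ge x: F(z)\cap{\uparrow}z\ne\emptyset\}$. By compactness, a nonempty chain in $P$ has a supremum $\bar z$ in $Z$ (CKK, Lemma 1). For $z$ in the chain, the sets $F(\bar z)\cap{\uparrow}z$ are nonempty, compact, and nested. A common point lies above $\bar z$, so $\bar z\in P$.

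By Zorn's lemma, $P$ has a maximal element $z$. Any $y\in F(z)\cap{\uparrow}z$ belongs to $P$, because $F$ is nondecreasing. So $y=z$. ∎

**Proof of Theorem 3.** The comparative statics follow from Lemma 6, so we fix $t$ and prove existence.

Let $C$ be nonempty, closed, and convex, and let $\pi(x)$ be a point of $C$ nearest to $x$. For $z\in C$, a median of $x,\pi(x),z$ lies in $C\cap I(x,\pi(x))$, so it equals $\pi(x)$. Hence
$$\pi(x)\in I(x,z)\quad\text{for all } z\in C. \tag{5}$$
It follows that $\pi(x)$ is unique, and hence continuous in $x$. By (5) and Claim 1, $\pi$ is nondecreasing.

By finite radius, we can choose a singleton $C_0$ such that the sets $C_k$ from the proof of Lemma 4 reach $Y$ after finitely many steps. Let $\pi_k$ be the nearest-point map onto $C_k$. We show by induction that $\pi_k\circ F$ has a fixed point in $C_k$. This is trivial for $k=0$.

Suppose $x=\pi_k(y)$ with $y\in F(x)$, and assume by duality that $C_{k+1}={\uparrow}C_k$. Let $y'=\pi_{k+1}(y)$. By (5), $d(y,z)=d(y,y')+d(y',z)$ for all $z\in C_k$, so $\pi_k(y')=x$. Choose $z\in C_k$ below $y'$. Then $x\in I(y',z)=[z,y']$, so $x\le y'$. Lemma 6 now gives a fixed point of $\pi_{k+1}\circ F$ in $C_{k+1}$. ∎

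**Proof of Theorem 4.** Fix measures $\mu_i$ with masses $\varepsilon_i<1$, possibly zero. The strategies in the constrained game are $(1-\varepsilon_i)\tau_i+\mu_i$ with $\tau_i\in\Delta(S_i)$. Player $i$'s expected payoff from $s_i$ is supermodular in $s_i$ and has increasing differences between $s_i$ and $(\tau_{-i},t)$. By Theorem 2, its set of maximizers $M_i(\tau_{-i},t)$ is nondecreasing. Equilibria of the constrained game correspond to fixed points of
$$\tau\mapsto\prod_i\Delta\big(M_i(\tau_{-i},t)\big).$$

(i) Apply Theorem 3 to $s\mapsto\prod_i M_i(\delta_{s_{-i}},t)$. It gives an equilibrium in which every $\tau_i$ is a point mass. For $\mu=0$, this is a pure Nash equilibrium. For full-support measures of vanishing mass, a subsequence of these equilibria converges to a pure profile, which is therefore perfect.

(ii) The claim for pure equilibria follows from Theorem 3. Stochastic dominance is a closed partial order on the compact set $\Delta(S_i)$ (Kamae, Krengel, and O'Brien 1977; Kamae and Krengel 1978). If $M\le_{ws}M'$ are compact, then $\Delta(M)\le_{ws}\Delta(M')$. For finitely supported measures this is seen by moving each atom, and the general case follows by taking weak limits. Lemma 6 therefore shows that the equilibrium set of every constrained game is nondecreasing in $t$. The case $\mu=0$ covers mixed Nash equilibria.

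For perfect equilibria we follow the limit argument of CKK. Let $t\le t'$, and let $\sigma$ be perfect at $t$, as the limit of constrained equilibria $\sigma^n$. For the same constraints, choose equilibria at $t'$ that dominate $\sigma^n$. A subsequential limit is perfect at $t'$ and dominates $\sigma$. The other half of the weak-set order is dual. ∎
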